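\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Cmin}{C_{\min}}
\newcommand{\tO}{\widetilde O}

\title{Tight Communication Bounds for Clustering\\ Stable Instances with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-median with $z$ outliers on $(1+\alpha,\epsilon)$-approximation stable instances whose points are spread over $s$ machines. Awasthi, Bakshi, Balcan, White and Woodruff recover a clustering $O(\epsilon)$-close to the optimum with $\tO(sk+z)$ communication, provided that every optimal cluster is large.

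We remove this proviso and reduce the communication. For every fixed $\alpha>0$, we give a polynomial-time protocol that recovers an $O(\epsilon)$-close clustering of \emph{every} stable instance. If the optimal clusters are known to have at least $m\ge1$ points, it communicates $\tO(sk+\min\{z,\,sz/m\})$ words. For balanced clusters and a constant fraction of outliers this is $\tO(sk)$, where the earlier bound is linear in the size of the input.

We then prove a matching lower bound for all $z$ and $m$, under mild conditions on the other parameters. We also determine how the error depends on $\alpha$: it is $O(\epsilon/\alpha)$ with $\tO(sk+z)$ communication, and $\Theta(\epsilon/\alpha^3)$ in the worst case with $\tO(sk+sz/m)$ communication.
\end{abstract}

\section{Introduction}

The $k$-median objective asks for $k$ centers that minimize the total distance from the points to their centers. In the version with outliers, $z$ of the $n$ points are discarded and only the other $N=n-z$ are charged. Often the objective is only a means of finding the right partition, and a constant-factor approximation may give a very different partition. Balcan, Blum and Gupta \cite{BBG} therefore introduced \emph{$(1+\alpha,\epsilon)$-approximation stability}: every $(1+\alpha)$-approximate solution misclassifies less than an $\epsilon$ fraction of the points. Without outliers, they find an $O(\epsilon/\alpha)$-close clustering in polynomial time, whatever the cluster sizes.

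Awasthi, Bakshi, Balcan, White and Woodruff \cite{ABBWW} extended this theory to outliers and to data held by $s$ machines. Their centralized algorithm is $\epsilon$-close if every optimal cluster has at least $2(1+5/\alpha)\epsilon N$ points. Their distributed algorithm is $O(\epsilon)$-close with $\tO(sk+z)$ communication if every optimal cluster has at least $\max\{2(1+22/\alpha)\epsilon N,\,\Omega(N/(sk))\}$ points. They also prove an $\Omega(sk+z)$ lower bound.

This leaves two questions. First, is the size assumption needed? It forces $k=O(\alpha/\epsilon)$, and a single small cluster violates it. Second, is the term $z$ needed when the clusters are large? The instances behind the $\Omega(z)$ bound contain clusters of constant size, so that bound does not apply where the algorithm does. We answer no to both questions.

\subsection{Our contributions}

Throughout, $0<\alpha\le1$, $\Cmin$ is the size of the smallest optimal cluster, and $m\le\Cmin$ is a known lower bound. Taking $m=1$ means assuming nothing.
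\begin{enumerate}
\item In Section~\ref{sec:central}, we give a centralized algorithm that is $O(\epsilon/\alpha)$-close on every stable instance with outliers. This matches the guarantee of \cite{BBG} for $z=0$. It is $\epsilon$-close once $\Cmin\ge10\epsilon N$, a threshold that does not grow with $1/\alpha$.
\item In Section~\ref{sec:dist}, we obtain error $O(\epsilon/\alpha)$ with $\tO(sk+z)$ communication, again with no size assumption. A second protocol has error $O(\epsilon/\alpha^3)$ and communication $\tO(sk+sz/m)$. The two protocols are $\epsilon$-close once $\Cmin$ exceeds a constant times $\epsilon N/\alpha$ and $\epsilon N/\alpha^2$, respectively.
\item In Section~\ref{sec:lb}, we prove that for fixed $\alpha$ the resulting bound
\[ \tO\big(sk+\min\{z,\ sz/m\}\big) \]
is optimal up to logarithmic factors. The lower bound assumes that $k$ is at least a constant, $\epsilon$ is at most a constant, and $N=\Omega(k\max\{s,m\})$. The $\Omega(sk)$ term holds even for balanced clusters and $z=0$, a case raised in Appendix~A of \cite{ABBWW}.
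\item Also in Section~\ref{sec:lb}, we show that the second protocol cannot have the accuracy of the first. Its error $\epsilon/\alpha^3$ and its threshold $\epsilon N/\alpha^2$ are both optimal up to constants.
\end{enumerate}
We treat only $k$-median. We do not optimize constants, the number of rounds, or the $\mathrm{poly}(1/\alpha)$ factors in the communication.

\subsection{Related Work}

For worst-case instances, Guha, Li and Zhang \cite{GLZ} and Chen, Sadeqi Azer and Zhang \cite{CAZ} give distributed constant-factor approximations with communication linear in $z$. Guo and Li \cite{GL} and Grunau and Rozho\v{n} \cite{GR} avoid this dependence by discarding more than $z$ points. Coresets for clustering with outliers have size $\Omega(z)$ in general; see \cite{HLW} for near-tight bounds and \cite{FHY} for conditions that remove this term. Jiang and Zhou \cite{JZ} reduce to the outlier-free problem when every cluster is larger than $z$ by a constant factor. These results concern cost and do not guarantee closeness to the optimal partition.

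Without outliers, Awasthi, Blum and Sheffet \cite{ABS} obtain $\epsilon$-closeness when the clusters have more than $\epsilon n$ points. With outliers, Chekuri and Gupta \cite{CG} study the different condition of perturbation resilience.

Our greedy procedure descends from that of \cite{BBG}. Three ideas come from \cite{ABBWW}: using one group of outliers to make up the shortfall of another, enumerating $O(1/\alpha)$ exceptional clusters, and forcing two large groups to merge in a lower bound. Other borrowed tools are credited where they are used.

\section{Preliminaries}

Let $(V,d)$ be a metric space with $n$ points, in which distinct points have integer distances between $1$ and $\Delta$. Write $B(v,t)$ for the closed ball in $V$. A \emph{clustering} consists of $k$ disjoint sets with $N=n-z$ points in total, each containing a designated center. Its cost is the sum of the distances from these points to their centers. The \emph{distance} between two clusterings is $\min_\sigma\sum_i|C_i\setminus C'_{\sigma(i)}|$, over permutations $\sigma$. They are \emph{$\delta$-close} if it is less than $\delta N$. If each $C'_i$ contains at least half of $C_i$, the identity permutation attains the minimum.

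Fix an optimal clustering $C^*_1,\dots,C^*_k$, with centers $S^*=\{c_1,\dots,c_k\}$ and cost $\OPT$. Its points are the \emph{inliers}, the other points are the \emph{outliers}, and $d^*(v)=d(v,S^*)$. The \emph{error} of a clustering is its distance from this one. A set $T$ of centers \emph{induces} the clustering that assigns the $N$ points nearest to $T$ to their nearest centers. We write $\cost(T)$ for its cost.

\begin{definition}[approximation stability \cite{BBG,ABBWW}]
The instance is \emph{$(1+\alpha,\epsilon)$-stable} if every clustering of cost at most $(1+\alpha)\OPT$ is $\epsilon$-close to the optimal one.
\end{definition}

The parameters $\alpha$ and $\epsilon$ are known. We take $e=\epsilon N$ to be a positive integer, since rounding it up does not change the hypothesis.

In the coordinator model, $V$ is partitioned among $s$ machines, each of which exchanges messages with a coordinator. Anyone who knows two points can compute their distance. At the end, each machine labels each of its points with a cluster index in $[k]$ or as an outlier. A \emph{word} holds a point or $O(\log(n\Delta))$ bits. The notation $\tO$ hides factors polynomial in $\log(n\Delta)$ and $1/\alpha$. Running times omit factors polynomial in $\log\Delta$.

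We may assume $N-k\ge e$. To see this, suppose $N-k<e$. Then some optimal cluster is a singleton, so only error bounds of the form $O(e)$ are at stake, and we may assume $N>3e$. Every clustering has more than $N-2e>e$ singletons. If $z\ge e$, replacing $e$ optimal singletons by outliers violates stability. So $z<e$, any two clusterings share more than $N-5e$ singletons, and any output will do.

Let $r=\alpha\OPT/e>0$. Call $C_i^*$ \emph{crowded} if another optimal center is within distance $r$ of $c_i$. The following lemma is a variant of the structural lemmas of \cite{BBG,ABBWW} that needs no size assumption.

\begin{lemma}\label{lem:struct}
In a stable instance:
\begin{enumerate}
\item[(a)] If $T,U\subseteq V$, $|T|\le k$, $|U|\ge N$, and $U$ contains at least $e$ outliers, then $\sum_{v\in U}d(v,T)>(1+\alpha)\OPT$.
\item[(b)] Fewer than $e$ outliers satisfy $d^*(v)\le r$.
\item[(c)] The crowded clusters have fewer than $2e$ points each, and fewer than $5e$ in total.
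\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $T$ to $k$ points. Choose $N$ points of $U\cup T$ that include $T$ and $e$ outliers, and assign them to their nearest centers. This clustering has error at least $e$ and cost at most $\sum_{v\in U}d(v,T)$.

(b) Otherwise (a) fails for $T=S^*$, with $U$ consisting of the inliers and $e$ such outliers.

(c) Suppose that $\sum\lfloor|C_i^*|/2\rfloor\ge e$, summing over the crowded clusters. Move $e$ non-center points, at most half of each cluster, to the nearby centers. This costs at most $er=\alpha\OPT$ and gives error $e$, a contradiction. So each crowded cluster has fewer than $2e$ points, and those of size at least two have fewer than $3e$ in total.

Suppose there are $2e$ crowded singletons. Join optimal centers at distance at most $r$, and two-color a spanning forest of this graph. Move $e$ crowded singletons of one color to neighboring centers of the other color, and turn $e$ non-center inliers into new singletons. This costs at most $er$. A cluster that received $t$ points has at least $t$ points outside any one optimal cluster. So the error is at least $e$, again a contradiction.
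\end{proof}

We use three published results.

\begin{fact}[\cite{KLS}]\label{fact:kls}
Metric $k$-median with exactly $z$ outliers and a given set of allowed centers has a polynomial-time $O(1)$-approximation.
\end{fact}

\begin{fact}[\cite{BJKST}]\label{fact:kmv}
For $\zeta,p\in(0,1/2)$ there is a randomized sketch for sets of points, of $O(\zeta^{-2}\log(1/p))$ words including its random seed, with the following properties. The sketch of a union is computable from the sketches of its parts. For each fixed set, the sketch gives the cardinality within a factor $1\pm\zeta$ with probability $1-p$.
\end{fact}

\begin{fact}[\cite{Raz}]\label{fact:raz}
Let $x,y$ be $q$-subsets of $[4q-1]$, forming a uniformly random disjoint pair with probability $3/4$ and a uniformly random pair with exactly one common element otherwise. For some constant $\delta_1>0$, two players need $\Omega(q)$ bits to decide whether $x\cap y=\emptyset$ with error probability $\delta_1$.
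\end{fact}

\section{Centralized Approximation Stability with Arbitrary Cluster Sizes}\label{sec:central}

\begin{theorem}[Centralized clustering]\label{thm:central}
On every $(1+\alpha,\epsilon)$-stable instance with $z$ outliers, Algorithm 2 returns an $O(\epsilon/\alpha)$-close clustering. The clustering is $\epsilon$-close if $\Cmin\ge10\epsilon N$ or $m\ge2\epsilon N$. The running time is $n^{O(1/\alpha^2)}$, and $n^{O(1/\alpha)}$ if $m\ge\epsilon N/\alpha$.
\end{theorem}

The difficulty is that the outliers may form tight groups, which we call decoys. A decoy can be cheaper than a true cluster and only one point smaller. We rank each candidate center by the number of points it can serve at a small \emph{average} cost. This measure counts the few distant points that may separate a true cluster from a decoy. A greedy choice by rank then suffices if some optimal cluster is small. If all are large, the greedy choice misses only $O(1/\alpha)$ of them, and we find those by enumeration.

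For use in the next section, the algorithm reads the input through a summary.

\begin{definition}[summary]
A \emph{summary} consists of a set $F\subseteq V$, a function $d'\ge d$ on $V\times F$ with $d'(f,f)=0$, and a number $W$. For a known absolute constant $\beta$, we require $\OPT\le W\le\beta\OPT$ and the existence of $f_1,\dots,f_k\in F$ with
\[ \sum_i\sum_{v\in C_i^*}\big(d'(v,f_i)+d(v,c_i)\big)\le\beta\OPT. \]
\end{definition}

Call $C_i^*$ \emph{$\rho$-tight} if its term in this sum is at most $\rho|C_i^*|$. In that case $d(f_i,c_i)\le\rho$. The clusters that are not $\rho$-tight contain at most $\beta\OPT/\rho$ points. For an integer $E\ge e$, put
\[ \rho_E=\frac{\alpha W}{1000\beta E},\qquad\text{so that}\qquad E\rho_E\le\frac{\alpha\OPT}{1000},\quad \rho_E\le\frac r{1000},\quad \frac{\OPT}{\rho_E}=O(E/\alpha). \]

\begin{mdframed}[frametitle={Algorithm 1: Greedy Selection at Scale $E$}]
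\begin{enumerate}
\item For $f\in F$, let $\val(f)$ be the largest $\mu$ such that some $\mu$ points have total $d'$-distance at most $\mu\rho_E$ from $f$.
\item Repeat $k$ times, or until no candidate remains: select a remaining $f\in F$ of largest value, and remove all candidates within distance $10\rho_E$ of it.
\end{enumerate}
\texttt{Output:} the set $G_E$ of selected points.
\end{mdframed}

We say that $G_E$ \emph{finds} $C_i^*$ if $C_i^*$ is not crowded and $d(c_i,G_E)\le3\rho_E$.

\begin{lemma}\label{lem:find}
If $\Cmin\le E$ or $z<E$, then the clusters that $G_E$ does not find contain $O(E/\alpha)$ points.
\end{lemma}

\begin{proof}
Write $G=G_E$, $\rho=\rho_E$ and $b=\beta\OPT/\rho=O(E/\alpha)$. At most $b$ inliers have $d^*(v)>\rho$. Call $B(g,2\rho)$ the \emph{core} of $g\in G$. The cores are disjoint, and by Markov's inequality the core of $g$ has at least $\val(g)/2$ points.

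The clusters that are crowded or not $\rho$-tight contain at most $5e+b$ points. Consider any other cluster $C_i^*$ that is not found. It has $\val(f_i)\ge|C_i^*|$.

Suppose that $f_i$ was removed when some $g$ was selected. Then $\val(g)\ge|C_i^*|$ and $3\rho<d(g,c_i)\le11\rho$. All points in the core of $g$ have $c_i$ as their nearest optimal center, at distance in $(\rho,13\rho]$. There are at most $b+e$ such points over all $i$, by Lemma~\ref{lem:struct}(b). So these clusters contain at most $2(b+e)$ points.

Let $M$ be the set of the remaining clusters, and assume $M\ne\emptyset$. Then $|G|=k$. Let $\mu$ be the smallest value in $G$. Each cluster in $M$ has at most $\mu$ points, so it suffices to show that $|M|\mu=O(E/\alpha)$.

Each optimal center has at most one point of $G$ within $3\rho$, and the centers of $M$ have none. So at least $|M|$ points $g\in G$ have $d^*(g)>3\rho$. Call such a point a \emph{decoy} if its core contains at least $\mu/4$ outliers. If it is not a decoy, its core contains at least $\mu/4$ inliers with $d^*(v)>\rho$. Hence the number $J$ of decoys satisfies $|M|\mu\le J\mu+4b$.

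If $z<E$, then $J\mu\le4E$ and we are done. So assume $\Cmin\le E$. If $\mu\ge4E$, then $J=0$: otherwise we could replace the smallest optimal cluster by a decoy and $E$ outliers from its core, contrary to Lemma~\ref{lem:struct}(a). So assume $\mu<4E$. Put $j=\lceil E/\mu\rceil$ and $q=\lceil6j/\alpha\rceil$, and note that $E\le j\mu<5E$. We are done unless $|M|\ge5j$ and $J\ge8q$. We show that these two inequalities contradict stability.

The plan is to replace $j$ clusters of $M$ by a set $O$ of $j$ decoys. The points counted by $\val(g)$ may be inliers, or may be counted by several decoys. We make up this shortfall from a \emph{reservoir} of outliers in the cores of decoys.

\emph{Choosing $O$ and the reservoir.} Call the $4j$ decoys nearest to $S^*$ \emph{near}, and let $\Lambda_0>3\rho$ be the largest of their distances to $S^*$. Call $4q$ of the other decoys \emph{far}. Run $q$ steps of farthest-first traversal \cite{Gon} on the far decoys. This gives $q$ \emph{leaders} and a number $\Lambda>10\rho$ such that the leaders are pairwise at least $\Lambda$ apart and every far decoy is within $\Lambda$ of a leader.

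\begin{itemize}
\item \emph{Case A: $\Lambda\ge\Lambda_0/5$.} Put $t=\Lambda_0/10$. The open balls of radius $t$ around the leaders are disjoint, and their points have $d^*(v)\ge9t$. Let $O$ be the $j$ leaders whose balls have the fewest inliers. Their balls contain $y\le(j/q)\OPT/(9t)$ inliers. The reservoir consists of the outliers in the cores of the near decoys. They are all within $\Lambda_0+2\rho\le20t$ of a set of at most $4j$ optimal centers, which we \emph{protect}.
\item \emph{Case B: $\Lambda<\Lambda_0/5$.} Put $t=\Lambda/2$. Assign each far decoy to a nearest leader, and let $O$ be the $j$ leaders that receive the most. Together they receive at least $4j$. The reservoir consists of the outliers in the cores of these decoys, all within $\Lambda+2\rho\le3t$ of $O$. The open balls of radius $t$ around $O$ are again disjoint, and their points have $d^*(v)\ge9t$. Let $y$ be the number of inliers in them.
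\end{itemize}
In both cases the reservoir has at least $j\mu$ outliers.

\emph{The exchange.} Delete $j$ clusters of $M$ with unprotected centers, and open the centers $O$. This drops at most $j\mu$ inliers. Each $g\in O$ has $\mu$ points at total distance at most $\rho\mu$, and at most $\rho\mu/t$ of them lie outside its ball. Add those that are outliers and lie inside the ball. This adds at least $j\mu-j\mu\rho/t-y$ distinct outliers, at cost at most $j\mu\rho$. Then add reservoir points until $j\mu$ outliers have been added in all.

Apart from $y$ reservoir points, the added cost is at most $21j\mu\rho\le0.105\,\alpha\OPT$. In Case A, those $y$ points cost at most $20ty<\alpha\OPT/2$. In Case B they cost at most $3ty$. But there each of the $y$ inliers is either dropped or now within $t$ of $O$, which saves at least $8ty$. So $k$ centers serve at least $N$ points, including $j\mu\ge e$ outliers, at cost at most $(1+\alpha)\OPT$. This contradicts Lemma~\ref{lem:struct}(a).
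\end{proof}

\begin{lemma}\label{lem:close}
If $\Cmin\le E$ or $z<E$, then the clustering induced by $G_E$ has error $O(E/\alpha)$.
\end{lemma}

\begin{proof}
Keep the notation $G,\rho,b$. Suppose $k'$ clusters are not found, and that they contain $X=O(E/\alpha)$ points. Each found cluster has its own point of $G$ within $3\rho$ of its center. Let $G_0$ be the rest of $G$, so $|G_0|\le k'$. Call $v$ \emph{good} if it lies in a found cluster and $d^*(v)\le\rho$. All but $X+b$ inliers are good. A good point is within $4\rho$ of its cluster's point of $G$, and farther than $6\rho$ from the others. So it is assigned correctly if it is kept.

It remains to show that only $O(E/\alpha)$ other points lie within $4\rho$ of $G$, since only those can displace good points. At most $X+b$ of them are inliers. Fewer than $e$ are outliers near $G\setminus G_0$. Let $Y$ count the outliers in the disjoint balls $B(g,4\rho)$ for $g\in G_0$. We claim $Y<\max\{E,2X\}$.

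Suppose not. Then $z\ge E$, so $\Cmin\le E$. Take the fewest balls, say $j$, that together contain at least $E$ outliers. If $j=1$, the smallest optimal cluster has at most $E$ points. If $j\ge2$, minimality gives $(j-1)Y/k'<E$. Then the $j$ smallest unfound clusters have at most $jX/k'\le(j-1)Y/k'<E$ points. In either case we can replace $j$ optimal clusters by these $j$ centers and $E$ outliers, at cost at most $4\rho E$. This contradicts Lemma~\ref{lem:struct}(a).

If $|G|<k$, we split off $k-|G|\le k'\le X$ singletons to obtain $k$ clusters.
\end{proof}

We turn to large clusters. Put $\tau=\rho_e$, $\eta=\alpha/100$, $\gamma=\eta\tau/12$ and $\theta=\eta\gamma/\beta$. The search needs three more ingredients.
\begin{itemize}
\item[(S1)] For each $f\in F$, a point $\hat f$ in a set $B_f$ with $B(f,\tau)\subseteq B_f\subseteq B(f,5\tau)$, such that $\sum_{v\in B_f}d(v,\hat f)\le(1+\eta)\sum_{v\in B_f}d(v,c)$ for all $c\in B_f$.
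\item[(S2)] A \emph{pool} $P\subseteq V$ containing every $\hat f$, and a threshold $E_0$. Either $E_0=2e$ and every point of $V$ is within $\theta$ of $P$, or $E_0=\lfloor\beta W/\gamma\rfloor+1=\Theta(e/\alpha^2)$.
\item[(S3)] Estimates of $\cost(T)$ within a factor $1\pm\alpha/5$, for all $T$ in the list $\mathcal L$ below.
\end{itemize}

\begin{mdframed}[frametitle={Algorithm 2: $k$-median with $z$ Outliers and Arbitrary Cluster Sizes}]
Let $u$ be a sufficiently large constant times $1/\alpha+e/(\alpha^2\max\{m,E_0\})$.
\begin{enumerate}
\item Compute $\hat G_E=\{\hat g:g\in G_E\}$ for $E=e,2e,4e,\dots$ up to $6n$.
\item Let $\mathcal L$ consist of the $k$-subsets of $P$ that have pairwise distances greater than $10\tau$ and arise from some $\hat G_E$ by deleting at most $u$ points and adding at most $u$ points.
\item Let $T\in\mathcal L$ have the smallest estimated cost. Return its clustering if $m\ge E_0$, or if $\cost(T)\le2W$ and each of its clusters has at least $4E_0$ points.
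\item Otherwise, or if $\mathcal L$ is empty, return the clustering induced by $G_{5E_0}$.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:list}
If $\Cmin\ge E_0$, then some $T\in\mathcal L$ has $\cost(T)\le(1+\alpha/10)\OPT$.
\end{lemma}

\begin{proof}
No cluster is crowded, since $\Cmin\ge2e$. Take the scale $E\in[3\Cmin,6\Cmin)$. Then $3\rho_E\le\tau/2$, and by Lemma~\ref{lem:find}, $G_E$ finds all but $O(1/\alpha)$ clusters. Choose one center for each $C_i^*$ as follows.

If $C_i^*$ is $\gamma$-tight, choose $\hat f$, where $f$ is the point of $G_E$ that finds $C_i^*$ if there is one, and $f=f_i$ otherwise. Either way $d(f,c_i)\le\tau/2$. If $C_i^*$ is not $\gamma$-tight, choose a pool point within $\theta$ of $c_i$. Such clusters contain at most $\beta\OPT/\gamma=O(e/\alpha^2)$ points in total, so they do not occur under the second option of (S2). Their cost rises by at most $\theta\beta\OPT/\gamma=\eta\OPT$.

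All but $u$ of the chosen centers lie in $\hat G_E$. Each is within $6\tau$ of its $c_i$, so they are more than $r-12\tau>10\tau$ apart. Hence they form a member of $\mathcal L$.

Consider a $\gamma$-tight cluster, and write $B=B_f$. Then $B(c_i,\tau/2)\subseteq B\subseteq B(c_i,6\tau)$. So $B$ consists of points of $C_i^*$ and some number $o_i$ of outliers, where $\sum_io_i<e$ by Lemma~\ref{lem:struct}(b). Put $\Phi=\sum_{v\in B}d(v,c_i)$. By (S1), $\sum_{v\in B}d(v,\hat f)\le(1+\eta)\Phi$, and therefore $d(\hat f,c_i)\le3\Phi/|B|$. By Markov's inequality, $|C_i^*\setminus B|\le2\gamma|C_i^*|/\tau=\eta|C_i^*|/6\le\eta|B|/3$. Thus
\[
\sum_{v\in C_i^*}d(v,\hat f)\le(1+2\eta)\Phi+\sum_{v\in C_i^*\setminus B}d^*(v)\le(1+2\eta)\Big(\sum_{v\in C_i^*}d^*(v)+6\tau o_i\Big).
\]
The total cost is at most $(1+2\eta)(\OPT+6\tau e)+\eta\OPT\le(1+\alpha/10)\OPT$.
\end{proof}

\begin{lemma}\label{lem:main}
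Given a summary and (S1)--(S3), Algorithm 2 has error $O(E_0/\alpha)$. Its error is less than $e$ if $\Cmin\ge5E_0$ or $m\ge E_0$.
\end{lemma}

\begin{proof}
Suppose $\Cmin\ge E_0$. By Lemma~\ref{lem:list} and (S3), $\cost(T)\le(1+\alpha)\OPT\le2W$. So $T$ has error less than $e$, and its clusters have more than $\Cmin-e$ points. It is returned if $m\ge E_0$ or $\Cmin\ge5E_0$. In particular, step 4 is reached only when $\Cmin<5E_0$, and then Lemma~\ref{lem:close} applies.

The remaining case is that $\Cmin<E_0$ and $T$ passes the test in step 3. Put $\rho=\rho_{E_0}\le\tau$. Call a point of the clustering \emph{central} if it is within $\rho$ of its center in $T$. At most $2W/\rho$ of its points are not central.

Let $g\in T$ have $d^*(g)>2\rho$. Fewer than $E_0$ of its central points are outliers, since otherwise they could replace the smallest optimal cluster, contrary to Lemma~\ref{lem:struct}(a). So three quarters of its cluster consists of non-central points and inliers with $d^*(v)>\rho$. All such clusters therefore contain $O(W/\rho)=O(E_0/\alpha)$ points.

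Every other $g\in T$ is within $2\rho$ of some $c_i$, and different $g$ have different $i$. A central point of $g$ is within $3\rho$ of $c_i$. So it lies in $C_i^*$, unless it is an outlier with $d^*(v)\le r$ or belongs to a crowded cluster. There are fewer than $6e$ such exceptions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Take $F=P=V$, $d'=d$, $B_f=B(f,\tau)$ and $E_0=2e$, with $W$ from Fact~\ref{fact:kls}. Compute (S1) and (S3) exactly and apply Lemma~\ref{lem:main}. The running time is $n^{O(u)}$.
\end{proof}

\section{Distributed Approximation Stability with Outliers}\label{sec:dist}

\begin{theorem}[Distributed clustering]\label{thm:dist}
There are an absolute constant $K_0$ and two protocols with the following guarantees. They hold with probability $1-1/n$ on every $(1+\alpha,\epsilon)$-stable instance with $z$ outliers and $\Cmin\ge m\ge1$.
\begin{enumerate}
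\item[(i)] Protocol I communicates $\tO(sk+z)$ words and is $O(\epsilon/\alpha)$-close. It is $\epsilon$-close if $\Cmin\ge K_0\epsilon N/\alpha$. Its running time is as in Theorem~\ref{thm:central}.
\item[(ii)] Protocol II communicates $\tO(sk+sz/m)$ words and is $O(\epsilon/\alpha^3)$-close. It is $\epsilon$-close if $\Cmin\ge K_0\epsilon N/\alpha^2$. Its running time is $n^{O(1/\alpha)}$.
\end{enumerate}
\end{theorem}

In both protocols the coordinator runs Algorithm 2. Protocol I collects the roughly $z$ points that are far from a small set of centers. Protocol II samples about $z/m$ of them and asks every machine for exact counts around the sample. Sampling alone would not do, because a difference of one point can determine the optimal clustering.

We begin with successive sampling, due to Mettu and Plaxton \cite{MP} and adapted to outliers in \cite{CAZ}. Below, ``with high probability'' means with probability $1-n^{-c}$ for a large constant $c$.

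\begin{lemma}\label{lem:succ}
With $\tO(sk)$ words, the machines can learn a common set $A$ of $\tO(k)$ points and mark a set $R$ of at most $10z$ points, so that $\sum_{v\notin R}d(v,A)\le20\OPT$ with high probability.
\end{lemma}

\begin{proof}
Start with $R=V$. While $|R|>10z$, broadcast $O(k\log n)$ uniform samples from $R$ and add them to $A$. Then find by binary search the least $a$ such that at least half of $R$ is within $a$ of $A$, and remove those points.

Consider a round with $|R|=\nu$. Let $b$ be the least radius such that at least $0.7\nu$ points of $R$ have $d^*(v)\le b$. Group these points by their nearest optimal center. With high probability every group of size at least $\nu/(5k)$ is sampled, so $a\le2b$. More than $\nu/5$ inliers have $d^*(v)\ge b$. Let $x(y)$ be the $\lceil y\rceil$-th largest value of $d^*$ on the inliers. The removed points cost at most $2b\nu\le20\int_{\nu/10}^{\nu/5}x(y)\,dy$. These intervals do not overlap across rounds, and $\int_0^Nx=\OPT$.
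\end{proof}

\begin{lemma}\label{lem:summary}
With high probability, the coordinator can obtain a summary within either communication bound. That is, it learns $F$, $W$, and the multiset of vectors $d'(v,\cdot)$.
\end{lemma}

\begin{proof}
In Protocol I, the coordinator collects $R$ and sets $F=A\cup R$. Let $\pi(v)=v$ for $v\in R$, and let $\pi(v)$ be a nearest point of $A$ otherwise. In Protocol II, $F$ consists of $A$ and a sample of $R$ taken at rate $\min\{1,O(\log n)/m\}$. This set has size $\tO(k+z/m)$ and is broadcast, and $\pi(v)$ is a nearest point of $F$.

We claim that $\sum_{v\text{ inlier}}d(v,\pi(v))=O(\OPT)$. For Protocol I this is Lemma~\ref{lem:succ}. For Protocol II, let $w_i$ be the average cost in $C_i^*$. At least half of $C_i^*$ lies in $B(c_i,2w_i)$. If $|C_i^*|/4\ge m/4$ of these points lie in $R$, one is sampled with high probability. Otherwise $|C_i^*|/4$ of them lie outside $R$. In both cases
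\[ |C_i^*|\,d(c_i,F)\le2w_i|C_i^*|+4\sum_{v\in C_i^*\setminus R}d(v,A), \]
and the claim follows by summing over $i$.

Let $\ell(v)$ be $d(v,\pi(v))$ rounded up to a power of two, with zero left unchanged. A \emph{ring} is the set of points with given values of $\pi$ and $\ell$. The machines report the sizes of the rings around the broadcast points. This gives the coordinator the function $d'(v,f)=\ell(v)+d(\pi(v),f)\ge d(v,f)$.

Let $f_i$ be a point of $F$ nearest to $c_i$. For $v\in C_i^*$, the triangle inequality gives $d'(v,f_i)\le2d^*(v)+4d(v,\pi(v))$, and these terms sum to $O(\OPT)$. Finally, $d'$ is the metric obtained by attaching each $v$ to $\pi(v)$ as a leaf. Apply Fact~\ref{fact:kls} to it, with centers in $F$, and let $W$ be the resulting $d'$-cost. Then $\OPT\le W=O(\OPT)$.
\end{proof}

\begin{lemma}\label{lem:pool}
With high probability, Protocol I can provide (S1) and (S2) with $E_0=2e$ using $\tO(sk+z+e)$ words. Protocol II can provide them with $E_0=\Theta(e/\alpha^2)$ using $\tO(sk+sz/m)$ words.
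\end{lemma}

\begin{proof}
For a ball $B$ known to all machines, an approximate median costs $\tO(s)$ words, by Indyk's sampling argument \cite{Ind}. Broadcast $O(\eta^{-2}\log n)$ uniform samples from $B$, and select the point of $B$ with least total distance to them. Each machine needs to propose only its best point. For correctness, let $\bar d(c)$ be the average distance from $c$ to $B$, minimized over $B$ by $c^*$. Suppose $\bar d(c)>(1+\eta)\bar d(c^*)$. The variable $d(v,c)-d(v,c^*)$ has absolute value at most $\bar d(c)+\bar d(c^*)$, and its mean is at least $\eta/3$ times this bound. By Hoeffding's inequality, $c$ is not selected, with high probability.

Protocol II does this for every $B_f=B(f,\tau)$, sets $P=\{\hat f:f\in F\}$, and broadcasts $P$.

Protocol I does it for the balls $B(a,3\tau)$ with $a\in A$. The coordinator also collects $R'=\{v:d(v,A)>\theta\}$, which has size at most $10z+20\OPT/\theta=O(z+e/\alpha^3)$. If $f$ is within $2\tau$ of some $a\in A$, take $B_f=B(a,3\tau)$. Otherwise take $B_f=B(f,\tau)\subseteq R'$, whose median the coordinator computes alone. Set $P=A\cup R'\cup\{\hat f:f\in F\}$.
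\end{proof}

\begin{lemma}\label{lem:est}
With high probability, both protocols can provide (S3) within their communication bounds.
\end{lemma}

\begin{proof}
The list $\mathcal L$ is fixed before this step, and $\log|\mathcal L|=\tO(1)$.

\emph{Protocol I.} We use Chen's ring sampling \cite{Che} and the identity
\begin{equation}\label{eq:lag}
\cost(T)=\max_{0\le\lambda\le\Delta}\Big(\sum_{v\in V}\min\{d(v,T),\lambda\}-z\lambda\Big).
\end{equation}
The maximum is attained at the $N$-th smallest distance to $T$, an integer. The coordinator knows the terms with $v\in R$. On a ring outside $R$ with radius $\ell$, the summand varies by at most $2\ell$, and $\sum_{v\notin R}\ell(v)\le40\OPT$. Draw $O(\alpha^{-2}\log(n\Delta|\mathcal L|))$ samples from each of the $\tO(k)$ rings. By Hoeffding's inequality, they estimate the sum within $\alpha\OPT/5$ for all $T\in\mathcal L$ and all integers $\lambda$.

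\emph{Protocol II.} Let $n_T(t)$ count the points within distance $t$ of $T$, and put $\psi(t)=(N-n_T(t))_+$. Then $\cost(T)=\int_0^\infty\psi$. Let $\xi=\alpha/25$, and let $p(v)$ be a nearest pool point to $v$. For each $t$ that is an integer power of $1+\xi$, define
\[
x(t)=\#\{v:d(v,P)\le\xi t,\ d(p(v),T)\le t\},\qquad
y(t)=\#\{v:d(v,P)>\xi t,\ d(v,T)\le t\}.
\]
For each $c\in P$, every machine reports how many of its points have $p(v)=c$ and $d(v,c)\le\xi t$. It also sends the sketch of Fact~\ref{fact:kmv} for its part of $\{v:d(v,P)>\xi t,\ d(v,c)\le t\}$. Only $1\le t\le\Delta/\xi$ needs communication, so this takes $\tO(s|P|)$ words. For all $T\in\mathcal L$, the coordinator now knows $x(t)$ exactly and $y(t)$ within a factor $1\pm\xi^2$. Let $\hat n(t)$ be the resulting estimate of $x(t)+y(t)$.

The triangle inequality gives $n_T((1-\xi)t)\le x(t)+y(t)\le n_T((1+\xi)t)$. Since $T\subseteq P$, we also have $x(t)\ge n_T(\xi t)$. So the estimation error is at most $\xi^2\big(x(t)+y(t)-n_T(\xi t)\big)$. Extend $\hat n$ to all $t>0$ by rounding $t$ down to a power of $1+\xi$. Then
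\[
(1-\xi^2)\,n_T((1-2\xi)t)+\xi^2n_T(\xi t/2)\le\hat n(t)\le(1+\xi^2)\,n_T((1+\xi)t)-\xi^2n_T(\xi t/2).
\]
Subtracting from $N$ and taking positive parts gives
\[
(1+\xi^2)\psi((1+\xi)t)-\xi^2\psi(\xi t/2)\le(N-\hat n(t))_+\le(1-\xi^2)\psi((1-2\xi)t)+\xi^2\psi(\xi t/2).
\]
Integrating, $\int_0^\infty(N-\hat n)_+$ lies between $(1-3\xi)\cost(T)$ and $(1+5\xi)\cost(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Given a set of centers, the machines can compute its induced clustering, cost and cluster sizes with $\tO(sk)$ words. They receive the centers, find the $N$-th smallest distance by binary search, and break ties by quotas. So the lemmas above implement Algorithm 2, and Lemma~\ref{lem:main} proves (ii). It also proves (i) when $z\ge e$.

When $z<e$, Protocol I computes only the summary and returns the clustering induced by $G_e$. Its error is $O(e/\alpha)$ by Lemma~\ref{lem:close}. Suppose also that $\Cmin\ge K_0e/\alpha$. By Lemma~\ref{lem:find} every cluster is found, so $G_e=\{g_1,\dots,g_k\}$ with $d(g_i,c_i)\le3\tau$.

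If some $c_i$ is discarded, every kept point is within $6\tau$ of the optimal center corresponding to its cluster. Then all kept inliers are placed correctly, and the error is at most $z<e$. Otherwise, the output arises from the optimum by moves of two kinds: reassigning a non-center inlier, and exchanging a non-center inlier for an outlier. Measured with the centers $S^*$, each move costs at most $6\tau\le r$. If there were $e$ or more moves, applying exactly $e$ of them would give cost at most $(1+\alpha)\OPT$. It would also give error $e$, because $\Cmin\ge2e$. So there are fewer than $e$ moves.
\end{proof}

\section{Communication Complexity Lower Bounds}\label{sec:lb}

The lower bounds count bits and allow unlimited computation. The points come from a public metric space of size polynomial in $n$, and protocols must succeed with probability $2/3$.

\begin{theorem}\label{thm:lb}
There are absolute constants $c_0,\delta_0>0$ with the following property. Let $\alpha>0$, $K\ge1$, $s\ge2$, $m\ge1$ and $z\ge0$. Let $k\ge c_0K$, $N\ge c_0k\max\{s,m\}$ and $1/N\le\epsilon\le\delta_0/K$. Every protocol that is $K\epsilon$-close on all $(1+\alpha,\epsilon)$-stable instances with $\Cmin\ge m$ communicates
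\[ \Omega\big(sk+\min\{z,sz/m\}/K\big)\ \text{bits}. \]
\end{theorem}

For fixed $\alpha$ and $K$, this matches the better of Protocols I and II. We prove the two terms separately. Put $D=\lceil(1+\alpha)N\rceil+1$. Our instances consist of \emph{regions} at mutual distance $\Delta=D^2$. Distances inside a region are $1$ unless stated otherwise, and an \emph{isolated} point is a region by itself. We will always have $\OPT\le ND$, so every cluster of a $(1+\alpha)$-approximation lies inside one region.

The term $sk$ comes from the need to agree on labels. The next lemma borrows an idea from direct product testing \cite{IKW}: agreement on a random subset of an intersection extends to most of the intersection.

\begin{lemma}\label{lem:label}
Let $L$ be a uniform $k$-subset of $[2k]$, and let $I$ be a uniform $\lfloor k/2\rfloor$-subset of $L$. Fix any bijections $\sigma_L:L\to[k]$ and any maps $\lambda_I:I\to[k]$. The probability $p$ that $\lambda_I$ and $\sigma_L$ differ on at most $k/1000$ elements of $I$ is $\exp(-\Omega(k))$ for large $k$.
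\end{lemma}

\begin{proof}
Draw $I$, and then draw $L_1,L_2,L_3$ independently given $I$. Write $\sigma_i=\sigma_{L_i}$. By Jensen's inequality, the event holds for all three with probability at least $p^3$. Below, ``almost surely'' means except with probability $\exp(-\Omega(k))$. Each such claim follows from Azuma's inequality for sampling without replacement.

We first show that almost surely two of the $\sigma_i$ disagree on at least $k/100$ common elements. The expected size of $L_1\setminus L_2$ is about $k/3$, so almost surely it is at least $k/4$. Suppose $\sigma_1$ and $\sigma_2$ have fewer than $k/100$ disagreements. For $u\in L_1\setminus L_2$, the element $v=\sigma_2^{-1}(\sigma_1(u))$ either is a disagreement or lies in $L_2\setminus L_1$. This gives at least $0.24k$ disjoint pairs $(u,v)$ outside $I$. The set $L_3$ contains both elements of a pair with probability about $1/9$, so almost surely it contains $k/50$ pairs. For each of these, $\sigma_3$ disagrees with $\sigma_1$ at $u$ or with $\sigma_2$ at $v$. The claim follows.

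Given $L_i$ and $L_j$, the set $I$ is a uniform $\lfloor k/2\rfloor$-subset of $L_i\cap L_j$. So if $\sigma_i$ and $\sigma_j$ have $k/100$ disagreements, almost surely more than $k/500$ of them lie in $I$. Then $\lambda_I$ cannot be within $k/1000$ of both. Hence $p^3\le\exp(-\Omega(k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $C$ be the communication of the protocol.

\emph{The term $sk$.} Take $2k$ regions and a uniform $k$-subset $L$ of them. Each machine $j\ge2$ has an independent uniform $\lfloor k/2\rfloor$-subset $I_j\subseteq L$, and holds $\lfloor N/(2(s-1)\lfloor k/2\rfloor)\rfloor$ points in each of these regions. Machine 1 spreads further points evenly over $L$ to bring the total to $N$, and also holds $z$ isolated points. The only $(1+\alpha)$-approximation is the partition into the regions of $L$. So the instance is stable, and $\Cmin\ge\lfloor N/(2k)\rfloor\ge m$.

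Suppose the output mislabels fewer than $\delta_0N$ points with respect to a bijection $\sigma^*:L\to[k]$. Let $\sigma$ be the bijection that best fits the labels of machine 1. It differs from $\sigma^*$ on $O(\delta_0k)$ regions. Let $\lambda_j$ map each region of $I_j$ to its most frequent label on machine $j$. On average over $j$, it differs from $\sigma^*$ on $O(\delta_0k)$ regions.

Choose $j\ge2$ at random and let $\delta_0$ be small. By Markov's inequality, with probability at least $1/3$, machine $j$ exchanges $O(C/s)$ bits and $\lambda_j$ differs from $\sigma$ on at most $k/1000$ regions. Fix $j$, the protocol's coins, and the coins that generate the other sets $I_{j'}$ from $L$, preserving this probability. Given the messages exchanged with machine $j$, the map $\lambda_j$ depends only on $I_j$, and $\sigma$ depends only on $L$. Lemma~\ref{lem:label} and a union bound over message sequences give $1/3\le2^{O(C/s)}\exp(-\Omega(k))$. So $C=\Omega(sk)$.

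\emph{The term $\min\{z,sz/m\}$.} Put $s'=\min\{s-1,m\}$, $t=\lceil7K\rceil$ and $q=\lfloor z/(2tm)\rfloor$. We show $C=\Omega(s'q)$. If $q$ is below a constant, the term is $O(s)$ and there is nothing more to prove.

Let $y,x_1,\dots,x_{s'}$ be $q$-subsets of $[4q-1]$ with $\sum_j|x_j\cap y|\le1$. We call the input \emph{intersecting} if this sum is $1$. A \emph{system} has $4q-1$ regions, called sites. Machine 1 holds $m$ points at each site in $y$, and machine $j+1$ holds one point at each site in $x_j$. Every site has at most $m$ points, except that an intersecting input has one site with $m+1$. A system has at most $2qm$ points. In the two constructions below, machine 1 holds all other points, including enough isolated points to make $n=N+z$.

Suppose first that $e<3m$. Use $t$ copies of the system. Add $t$ \emph{backup} regions, each with $m+1$ points at mutual distance $D$. Add $k-t$ regions of size at least $m+2$, so that they and the backups have $N$ points in total. A $(1+\alpha)$-approximation must consist of $k$ largest regions. For a disjoint input it uses all the backups. For an intersecting input we have $\OPT\le N$, so it uses the $t$ sites of size $m+1$ and no backup. Both instances are stable with $\Cmin\ge m$. Since $Ke<t(m+1)/2$, machine 1 can tell them apart from its labels on the backups.

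Now suppose that $e\ge3m$. Use one system. Add a region $Q$ made of two halves of size $\lfloor N/4\rfloor$, at distance $D$ from each other. Add $k-3$ regions of size at least $3m$, so that these $k-2$ \emph{big} regions have $N-m-1$ points in total. A $(1+\alpha)$-approximation must use every big region, since omitting $j\ge1$ of them leaves at most $N+m-2mj<N$ points within reach. This leaves two spare centers.

For an intersecting input, the only $(1+\alpha)$-approximation splits $Q$ into its halves and uses the site of size $m+1$. For a disjoint input, one site does not supply enough points. So both spare centers lie outside the big regions, and $Q$ is not split. Each such solution omits at most $m-1$ points of the big regions, so any two of them are at distance less than $3m\le e$. The optimum uses two full sites of size $m$, in order to omit as much of the far half of $Q$ as possible. Again both instances are stable with $\Cmin\ge m$. Since $Ke\le\delta_0N$, machine 1 can tell them apart from its labels on $Q$.

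In both cases, $O(C)$ bits decide whether the input is intersecting, with an arbitrarily small constant error probability. We finish by symmetrization \cite{PVZ,WZ}. Draw $y$ uniformly, and draw the $x_j$ independently and uniformly among the $q$-sets disjoint from $y$. Some machine $j+1$ exchanges $O(C/s')$ bits in expectation. Given the inputs of Fact~\ref{fact:raz}, Alice plays this machine with $x_j=x$. Bob plays everyone else, sampling the other sets from $y$. They stop and answer ``intersecting'' if they exceed a large constant times $C/s'$ bits. Stopping is never wrong on an intersecting pair, and it is rare on a random disjoint pair. So $C/s'=\Omega(q)$.
\end{proof}

Finally, we show that the dependence on $\alpha$ in Theorem~\ref{thm:dist}(ii) is optimal. The instances below have $sk+sz/m=O(z/m)$, so no protocol with the communication of Protocol II can solve them.

\begin{theorem}\label{thm:alpha}
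There is a constant $c>0$ such that, for arbitrarily small $\alpha$, the following holds for arbitrarily large values of $z/m$. There is a family of $(1+\alpha,\epsilon)$-stable instances with $s=2$, $k=O(1/\alpha)$, $n\Delta\le(z/m)^{O(1)}$ and $\Cmin\ge m\ge c\epsilon N/\alpha^2$, on which finding a $(c\epsilon/\alpha^3)$-close clustering requires $\Omega((z/m)^2)$ bits.
\end{theorem}

\begin{proof}
Fix an integer $D\ge100$, put $\alpha=1/(700D)$, and let $t\ge D$ be large. There are \emph{gadget} groups $A_0,\dots,A_t,B_0,\dots,B_t$ and \emph{plain} groups $X_1,\dots,X_D,Y_1,\dots,Y_D$. Choose $h=\Theta(Dt)$ divisible by $17D$, together with maps $\chi_g:[h]\to\{\pm1\}$, one for each gadget group, that are uniform and three-wise independent on a uniform $i\in[h]$. Suitable linear forms over $\mathbb F_2$ give such maps. Put $m=hD$.

Group $g$ has $m_g$ equidistant points, and serving it from one of them costs $\kappa_g$:
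\[
\begin{array}{c|cccc}
 & A_0 & \text{other gadget groups} & X_i & Y_i\\\hline
m_g & m+h & m & m+h/17+h/D & m+h/17\\
\kappa_g & 18m & m & 17h & 0
\end{array}
\]
Thus $17Dm_g-\kappa_g$ equals $17Dm-m$ for gadget groups and $17Dm+m$ for plain groups.

There are also $2h$ \emph{halo} points $(i,1)$ and $(i,2)$, for $i\in[h]$, at mutual distance $10D$. The point $(i,1)$ is at distance $(12-2\chi_g(i))D$ from an $A$-group $g$, and $(14-2\chi_g(i))D$ from a $B$-group $g$. For $(i,2)$ the roles of $A$ and $B$ are reversed. All remaining distances are $18D$. Set $k=D+2$, $e=h/D$ and $N=2m+2h+D|X_1|$, so that $z/m=\Theta(t)$.

Some members of gadget groups are \emph{special}. The point $p_{ab}\in A_a$ is closer by $1$ to each $(i,2)$ with $\chi_{A_a}(i)=1$ and $\chi_{B_b}(i)=-1$. The point $q_{ab}\in B_b$ is closer by $1$ to each $(i,1)$ with $\chi_{B_b}(i)=1$ and $\chi_{A_a}(i)=-1$. Alice and Bob have sets $x,y\subseteq[t]^2$ with $|x\cap y|\le1$. For $(a,b)\in[t]^2$, Alice holds $p_{ab}$ if $(a,b)\in x$, and an ordinary point of $A_a$ otherwise. Bob does the same with $q_{ab}$ and $y$. Alice holds all other points. These include $p_{00}$ and $q_{00}$, which are closer by $7/8$ instead of $1$.

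The triangle inequality holds. Indeed, distances outside groups lie in $[10D-1,18D]$, distances inside groups are at most $18$, and those inside gadget groups are at least $1$. To meet our conventions, scale by a large multiple of the common denominator and add $1$ to all distances. This adds the same negligible amount to the cost of every clustering, so we ignore it.

We now identify the near-optimal solutions. If the centers do not lie in $k$ different groups, at least $m$ points pay at least $9D$ each, which is far too much. Otherwise, let $j$ be the number of gadget groups used. Let $H$ be the total distance from the halo to the centers, with each term capped at $17D$. Let $\omega=\sum_gm_g+2h-N$, summing over the groups used. Taking $\lambda=17D$ in \eqref{eq:lag} shows that the cost is at least $\Gamma+2mj+H$, for a constant $\Gamma$ independent of the centers. If $j\ge1$, taking $\lambda\in\{16D,18D\}$ improves this to
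\[ \Gamma+2mj+H+D|\omega|, \]
with equality for the induced clustering when $\omega=0$.

Special centers lower $H$ by at most $2h$. Without them, three-wise independence gives the following values.
\[
\begin{array}{c|cccccc}
\text{gadget groups used} & \text{none} & \text{one} & AA\text{ or }BB & AB & \text{three} & \text{more}\\\hline
H & 34m & 26m & 24m & 23m & \ge22m & \ge20m
\end{array}
\]
So using one $A$-group and one $B$-group beats every other pattern by at least $m-2h$ in $2mj+H$.

A center $p_{ab}$ saves $h/4$ when its partner is $B_b$, and $h/8$ with any other $B$-group. The same holds symmetrically for $q_{ab}$. Hence the pair $(A_a,B_b)$ can save $h/2$ if $(a,b)\in x\cap y$, can save $7h/16$ if $a=b=0$, and saves at most $3h/8$ otherwise. If $a\ne0$, then $\omega=0$ exactly when the plain groups used are all the $X_i$. If $a=0$, then $\omega=0$ exactly when they are all the $Y_i$. In all other cases $D|\omega|\ge h$.

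It follows that the optimum uses the intersecting pair and all the $X_i$ if $x\cap y\ne\emptyset$. Otherwise it uses $(A_0,B_0)$ and all the $Y_i$. Every other choice of groups costs at least $h/16$ more. Since $\OPT\le42m$, we have $\alpha\OPT\le0.06h<h/16$, so every $(1+\alpha)$-approximation uses the optimal groups. All choices of centers in those groups induce the same clustering, and each misplaced point costs at least $D$ extra. So its error is at most $0.06h/D<e$, and the instance is stable.

We have $\Cmin\ge m=eD^2$, and the $X_i$ contain more than $eD^3$ points. From any output with error less than $eD^3/2$, Alice learns whether $x\cap y=\emptyset$. By Fact~\ref{fact:raz}, this takes $\Omega(t^2)$ bits.
\end{proof}

\end{document}
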